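\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\opp}{{\operatorname{op}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}

\title[The smoothness criterion for equivariant derived categories]
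{A short proof of the smoothness criterion for equivariant derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let a connected complex affine algebraic group $G$ act on a variety
  $X$ with finitely many orbits and connected stabilizers. Lunts and
  Schn\"urer proved that the equivariant derived category of $X$ is
  smooth over $H^*_G(\mathrm{pt})$ exactly when every orbit has the
  real cohomology of a point. We give a short proof. Both implications
  come from evaluating the diagonal bimodule on pairs consisting of a
  standard and a costandard sheaf. In the smooth case we obtain a
  resolution of the diagonal with one term for each orbit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the criterion of V.~Lunts and O.~Schn\"urer
\cite{LS} for the homological smoothness of an equivariant derived
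category.

Throughout, $G$ is a connected complex affine algebraic group and $X$
is a complex $G$-variety with finitely many orbits and connected
stabilizers. Sheaves and cohomology have real coefficients, and we
write $H_G=H^*_G(\mathrm{pt})$. The bounded constructible equivariant
derived category $D^b_{G,c}(X)$ of \cite{BL} has an $H_G$-linear dg
enhancement. One calls $X$ \emph{$G$-smooth} if the diagonal bimodule
of this enhancement is perfect; the details are recalled in
Section~\ref{sec:enhancement}. We prove the two main theorems of
\cite{LS}.

\begin{theorem}[see Theorem~\ref{t:main}]\label{t:intro-1}
  The variety $X$ is $G$-smooth if and only if each of its orbits is.
\end{theorem}

\begin{theorem}[see Section~\ref{sec:homogeneous}]\label{t:intro-2}
  For a closed connected subgroup $H\subset G$ and $\cO=G/H$, the
  following are equivalent.
  \begin{enumerate}
  \item\label{i:smooth} The variety $\cO$ is $G$-smooth.
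  \item\label{i:iso} The restriction map $H_G\to H^*_G(\cO)=H_H$ is
    bijective.
  \item\label{i:algebra} The algebra $H_H$ is smooth as a dg algebra
    over $H_G$.
  \item\label{i:compact} The maximal compact subgroups of $H$ are
    maximal compact in $G$.
  \item\label{i:acyclic} The real cohomology of $\cO$ is that of a
    point.
  \item\label{i:affine} The variety $\cO$ is isomorphic to an affine
    space.
  \end{enumerate}
\end{theorem}

Here is the method. An orbit $j_r\colon\cO_r\to X$ carries a standard
sheaf $\Delta_r=j_{r!}\ul\R$ and a costandard sheaf
$\nabla_r=j_{r*}\ul\R$. Each of the two families generates
$D^b_{G,c}(X)$, and
\[
  \Hom^*(\Delta_a,\nabla_b)=0\quad(a\neq b),\qquad
  \Hom^*(\Delta_r,\nabla_r)=H^*_G(\cO_r).
\]
So the diagonal bimodule, evaluated on the pairs
$(\Delta_a,\nabla_b)$, is a diagonal matrix, while the bimodules
represented by the pairs $(\nabla_a,\Delta_b)$ have one nonzero entry
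each. If all diagonal entries equal $H_G$, we remove them one at a time
by taking cones, and the diagonal bimodule is perfect. Conversely, if
it is perfect, then so is each of its entries, over the endomorphism
algebra of the pair $(\Delta_r,\nabla_r)$. A comparison of top degrees
then forces $H^*_G(\cO_r)=H_G$.

Let us compare this with earlier work. The proof in \cite{LS} removes
one orbit at a time. It rests on theorems about the behaviour of
smoothness under Morita equivalence, gluing and base change
\cite[Thms.~3.17, 3.24, 3.30]{LS}, and it lifts the functors of an
open--closed decomposition to the enhancement. Gluing is also the tool
in related work, cf.\ \cite[Prop.~3.11]{Lunts},
\cite[Prop.~4.9]{KL}, \cite[Prop.~2.11]{Efimov}, \cite[\S3.2]{AT}. We
use none of these theorems and no model structure on dg categories. The
only change of generators that we need is the elementary
Lemma~\ref{l:enlarge}. The geometry enters only through the
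triangulated category $D^b_{G,c}(X)$ and the action of $H_G$ on its
morphisms.

The ingredients have a history. Resolutions of the diagonal by dual
exceptional collections go back to Beilinson \cite{Beilinson} and
Kapranov \cite{Kapranov}; see \cite[\S7]{Kuznetsov} for semiorthogonal
decompositions and \cite[\S2]{Efimov} for dual collections over a ring.
It is well known that standard and costandard sheaves on contractible
strata form such collections, cf.\ \cite{BB}. The final comparison of
top degrees, after reduction to the ground field, is the idea of Lunts
and Schn\"urer \cite[Props.~3.40, 3.43]{LS}. They derive the required
amplitude inequality from the structure theorem of \cite{Schnuerer}; we
prove it by a direct induction.

Section~\ref{sec:dg} fixes conventions and contains three lemmas. The
heart of the paper is Theorem~\ref{t:criterion} in
Section~\ref{sec:criterion}, and the reader may wish to start there.
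Section~\ref{sec:geometry} applies it to $G$-varieties. Statement
numbers for \cite{LS} refer to the arXiv version.

\section{Differential graded categories over a polynomial base}
\label{sec:dg}

We fix a graded commutative dg $\R$-algebra $\Lambda$ with an
augmentation $\Lambda\to\R$, and assume that its cohomology
\[
  K=H^*(\Lambda)=\R[x_1,\dots,x_s]
\]
is a polynomial ring on generators of positive even degree. Unadorned
tensor products are over $\Lambda$. For a complex $V$, we write
$\inf V$ and $\sup V$ for the lowest and highest degree in which
$H^*(V)$ is nonzero.

\subsection{Bimodules and smoothness}

For a small dg $\Lambda$-category $\cB$, let $[\cB]$ be its homotopy
category and $D(\cB)$ the derived category of right dg modules. The
graded morphism spaces $\Hom^*$ of both are $K$-modules. A family of
objects \emph{generates} a triangulated category if it lies in no
proper thick subcategory. The thick subcategory of $D(\cB)$ generated
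by the representable modules is $\per(\cB)$, and its objects are called
\emph{perfect}. We use one general fact from dg category theory
\cite[\S\S4.2, 5.3, 6.1]{Keller}.
\begin{enumerate}[label=(K)]
\item\label{i:keller} Let $\cB\to\cB'$ be a dg functor which is a
  quasi-isomorphism on morphism complexes, and suppose that the modules
  represented by the objects in its image generate $\per(\cB')$. Then
  restriction is an equivalence $D(\cB')\to D(\cB)$, and it identifies
  $\per(\cB')$ with $\per(\cB)$.
\end{enumerate}

We call a dg $\Lambda$-module $V$ \emph{flat} if $V\otimes-$ preserves
quasi-isomorphisms (this is ``h-flat'' in \cite{LS}). A dg
$\Lambda$-category is flat if its morphism complexes are.

Let $\cA$ be flat and put $\cA^e=\cA\otimes\cA^\opp$. A
\emph{bimodule} is a dg $\cA^e$-module $M$. Its values $M(F,F')$ are
contravariant in $F$ and covariant in $F'$. The diagonal bimodule is
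$(F,F')\mapsto\cA(F,F')$, and the representable bimodules are
\[
  P_{A,B}(F,F')=\cA(F,A)\otimes\cA(B,F').
\]
A cocycle $z\in M(A,B)$ of degree zero defines the morphism
$P_{A,B}\to M$, $f\otimes g\mapsto\pm gzf$.

The flat category $\cA$ is \emph{smooth} if its diagonal bimodule is
perfect. An arbitrary dg $\Lambda$-category $\cB$ is smooth if a flat
resolution of it is smooth \cite[Def.~3.7]{LS}. Here a \emph{flat
  resolution} is a dg $\Lambda$-functor $\cA\to\cB$, with $\cA$ flat,
which is surjective on objects and a surjective quasi-isomorphism on
morphism complexes; the semi-free resolutions of \cite{Drinfeld} are
examples. Our criteria will hold for every flat resolution, so we need
not know in advance that the choice is irrelevant.

Suppose that $\cA$ is also pretriangulated. Since dg functors preserve
exact triangles, $M(F,F')$ and $P_{A,B}$ are then exact in each
variable. We will use this in two ways.
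\begin{enumerate}[label=(E\arabic*)]
\item\label{i:E1} For a bimodule $M$ and an object $F$, the objects
  $F'$ with $M(F,F')$ acyclic form a thick subcategory of $[\cA]$, and
  likewise with the variables exchanged.
\item\label{i:E2} If $A$ and $B$ run through two generating families of
  $[\cA]$, then the $P_{A,B}$ generate $\per(\cA^e)$.
\end{enumerate}

\begin{lemma}\label{l:enlarge}
  For every small flat $\cA$ there is a small flat pretriangulated
  $\cC$ with a $K$-linear equivalence $[\cC]\simeq\per(\cA)$, such that
  $\cC$ is smooth if and only if $\cA$ is.
\end{lemma}

\begin{proof}
  In the homotopy category of dg $\cA$-modules, consider the thick
  subcategory generated by the representable modules. It is equivalent
  to $\per(\cA)$. Let $\cC$ be the dg category formed by a set of its
  objects which contains the representable modules and meets every
  isomorphism class. Then $\cA$ is a full subcategory of $\cC$ and
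  generates $[\cC]$. Flatness of dg $\Lambda$-modules passes to shifts,
  cones and homotopy retracts, so $\cC$ is flat. By \ref{i:E2}, fact
  \ref{i:keller} applies to $\cA^e\subset\cC^e$. It remains to note
  that the diagonal bimodule of $\cC$ restricts to that of $\cA$.
\end{proof}

\subsection{Reduction to the ground field}

Represent the generators $x_p$ by cocycles in $\Lambda$, and let
$L=\Lambda[\xi_1,\dots,\xi_s]$ be the Koszul algebra, with odd
variables $\xi_p$ and $d\xi_p=x_p$. For a dg $\Lambda$-module or dg
$\Lambda$-algebra $V$ put
\[
  \ol V=V\otimes L.
\]
As a dg $\Lambda$-module, $\ol V$ arises from $V$ by taking
successively the cone of multiplication by $x_1,\dots,x_s$. Hence
$V\mapsto\ol V$ preserves quasi-isomorphisms and exact triangles. Also
$H^*(L)=\R$, so the augmentation extends by $\xi_p\mapsto0$ to a
quasi-isomorphism $L\to\R$.

\begin{lemma}\label{l:koszul}
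  Let $V$ be a dg $\Lambda$-module.
  \begin{enumerate}
  \item\label{i:bottom} If $H^i(V)=0$ for $i<a$, then
    $H^i(V)\to H^i(\ol V)$ is bijective for $i\le a$.
  \item\label{i:finite} If $H^*(V)$ is finitely generated over $K$,
    then $\dim_\R H^*(\ol V)<\infty$.
  \item\label{i:kuenneth} If $V$ is flat, then
    $H^*(\ol{V\otimes V})\cong H^*(\ol V)\otimes_\R H^*(\ol V)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $W$ be the cone of multiplication by a cocycle of degree
  $e\ge2$ on $V$. The exact sequence
  \[
    H^{i-e}(V)\to H^i(V)\to H^i(W)\to H^{i+1-e}(V)
  \]
  shows that passing from $V$ to $W$ does not change the cohomology in
  degrees $\le a$, and that it preserves finite generation over the
  Noetherian ring $K$. Iterating gives \ref{i:bottom}. It also gives
  \ref{i:finite}, because $K$ acts on $H^*(\ol V)$ through
  $H^*(L)=\R$. In \ref{i:kuenneth} both $V$ and $V\otimes V$ are flat,
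  so we may replace $L$ by $\R$ and apply the K\"unneth formula.
\end{proof}

\subsection{An amplitude inequality}

The truncation in the next proof is that of \cite[Lemma~9.5]{ELO}. The
induction is in the spirit of \cite{Schnuerer,KN}.

\begin{lemma}[{cf.\ \cite[Lemma~3.39]{LS}, \cite[\S3.4]{Schmidt}}]
  \label{l:amplitude}
  Let $S$ be a dg $\R$-algebra with bounded cohomology, $\inf S=0$ and
  $H^0(S)=\R$. Then every nonzero $M\in\per(S)$ satisfies
  $\sup M\ge\inf M+\sup S$.
\end{lemma}

\begin{proof}
  Choose a complement $C$ of $dS^0$ in $S^1$. The inclusion of the dg
  subalgebra $\R\oplus C\oplus S^{\ge2}$ is a quasi-isomorphism, so by
  \ref{i:keller} we may assume that $S^{<0}=0$ and $S^0=\R$. Then
  $\R=S/S^{>0}$ is a dg module. Since $M$ is perfect, its cohomology is
  bounded and $\ell(M)=\dim\Hom^*_{D(S)}(M,\R)$ is finite. We use
  induction on $\ell(M)$.

  Shift $M$ so that $\inf M=0$. A complement of $dM^{-1}$ in $M^0$
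  spans, together with $M^{>0}$, a quasi-isomorphic dg submodule. So we
  may assume that $M^{<0}=0$. Choose a nonzero cocycle $z\in M^0$ and a
  linear form $\lambda$ on $M^0$ with $\lambda(z)=1$. They define
  morphisms of dg modules
  \[
    S\xrightarrow{\ z\ }M\xrightarrow{\ \lambda\ }\R
  \]
  whose composition is the augmentation. Hence
  $\Hom^*(M,\R)\to\Hom^*(S,\R)=\R$ is onto, and the cone $M'$ of $z$
  has $\ell(M')=\ell(M)-1$. Moreover $H^{<0}(M')=0$, since $z$ is
  injective on $H^0$.

  If $M'$ is acyclic, then $M\cong S$ and we are done. Otherwise
  $t=\sup M'\ge\sup S$ by induction. The exact sequence
  $H^t(M)\to H^t(M')\to H^{t+1}(S)=0$ now gives $\sup M\ge t\ge\sup S$.
\end{proof}

\section{Smoothness of dg categories with a dual system}
\label{sec:criterion}

\begin{definition}\label{d:dual}
  Let $\cT$ be a $K$-linear triangulated category. Morphisms
  $u_r\colon\Delta_r\to\nabla_r$, $1\le r\le n$, form a \textbf{dual
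    system} in $\cT$ if the following conditions hold.
  \begin{enumerate}[label=(D\arabic*)]
  \item\label{i:D1} There are thick subcategories
    $0=\cT_0\subset\dots\subset\cT_n=\cT$ such that $\cT_r$ is
    generated by $\Delta_1,\dots,\Delta_r$, and also by
    $\nabla_1,\dots,\nabla_r$, and the cone of $u_r$ lies in
    $\cT_{r-1}$.
  \item\label{i:D2} $\Hom^*(\Delta_a,\nabla_b)=0$ for $a\ne b$.
  \item\label{i:D3} The $K$-module $\Hom^*(\Delta_r,\nabla_r)$ is
    finitely generated and vanishes in negative degrees, and $u_r$ is a
    basis of its part of degree zero.
  \end{enumerate}
\end{definition}

\begin{theorem}\label{t:criterion}
  Let $\cA$ be a small flat dg $\Lambda$-category, and let $(u_r)$ be a
  dual system in $\per(\cA)$. Then $\cA$ is smooth if and only if all
  the maps
  \begin{equation}\label{eq:unit}
    K\to\Hom^*(\Delta_r,\nabla_r),\qquad x\mapsto xu_r,
  \end{equation}
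  are bijective.
\end{theorem}

\begin{proof}
  We replace $\cA$ by the category $\cC$ of Lemma~\ref{l:enlarge} and
  represent $u_r$ by a cocycle in $N_r=\cC(\Delta_r,\nabla_r)$. The
  bimodules $P_{ij}=P_{\nabla_i,\Delta_j}$ generate $\per(\cC^e)$, by
  \ref{i:D1} and \ref{i:E2}. By \ref{i:D2} and flatness,
  \begin{equation}\label{eq:matrix}
    P_{ij}(\Delta_a,\nabla_b)
    =\cC(\Delta_a,\nabla_i)\otimes\cC(\Delta_j,\nabla_b)
    \ \text{ is }
    \begin{cases}
      N_i\otimes N_j&\text{if }(a,b)=(i,j),\\
      \text{acyclic}&\text{otherwise.}
    \end{cases}
  \end{equation}

  \textbf{Sufficiency.} Assume that the maps \eqref{eq:unit} are
  bijective. Let $M_0$ be the diagonal bimodule. We construct exact
  triangles
  \begin{equation}\label{eq:resolution}
    P_{rr}\to M_{r-1}\to M_r\to P_{rr}[1],\qquad 1\le r\le n,
  \end{equation}
  such that, as graded $K$-modules,
  \begin{equation}\label{eq:induction}
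    H^*M_r(\Delta_a,\nabla_b)\cong
    \begin{cases}
      K&\text{if }a=b>r,\\
      0&\text{otherwise.}
    \end{cases}
  \end{equation}
  This suffices: $M_n$ is then acyclic by \ref{i:E1}, so $M_0$ is
  perfect.

  For $r=0$, \eqref{eq:induction} holds by assumption and \ref{i:D2}.
  Suppose that $M=M_{r-1}$ has been constructed. Then
  $M(\Delta_a,\nabla_b)$ is acyclic whenever $a<r$ or $b<r$. By
  \ref{i:D1} and \ref{i:E1}, it follows that $M(F,F')$ is acyclic
  whenever $F$ or $F'$ lies in $\cT_{r-1}$. This applies to the cone of
  $u_r$. Therefore
  \[
    M(\nabla_r,\Delta_r)\to M(\Delta_r,\nabla_r),\qquad
    z\mapsto u_rzu_r,
  \]
  is a quasi-isomorphism. Choose a cocycle $z$ of degree zero such that
  $u_rzu_r$ generates $H^*M(\Delta_r,\nabla_r)\cong K$. It defines a
  morphism $P_{rr}\to M$ sending $u_r\otimes u_r$ to $u_rzu_r$. Since
  $N_r$ is flat and $u_r\colon\Lambda\to N_r$ is a quasi-isomorphism,
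  $u_r\otimes u_r$ is a $K$-basis of $H^*(N_r\otimes N_r)$. So our
  morphism is a quasi-isomorphism at $(\Delta_r,\nabla_r)$. At all
  other pairs $(\Delta_a,\nabla_b)$ its source is acyclic, by
  \eqref{eq:matrix}. Hence its cone $M_r$ satisfies
  \eqref{eq:induction}.

  \textbf{Necessity.} Assume that the diagonal bimodule is perfect. We
  fix $r$ and drop it from $\Delta_r$, $\nabla_r$, $u_r$ and $N_r$. Let
  \[
    S=\cC(\Delta,\Delta)\otimes\cC(\nabla,\nabla)^\opp
  \]
  be the endomorphism algebra of the object $(\Delta,\nabla)$ of
  $\cC^e$. The cone of $u$ lies in $\cT_{r-1}$. By \ref{i:D1} and
  \ref{i:D2}, there are no nonzero morphisms from $\Delta$ to
  $\cT_{r-1}$ or from $\cT_{r-1}$ to $\nabla$. So composition with $u$
  gives quasi-isomorphisms $\cC(\Delta,\Delta)\to N$ and
  $\cC(\nabla,\nabla)\to N$. By flatness, their tensor product is a
  quasi-isomorphism of dg $S$-modules
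  \begin{equation}\label{eq:free}
    S\to N\otimes N=P_{rr}(\Delta,\nabla).
  \end{equation}
  Now consider the exact functor
  \[
    D(\cC^e)\to D(\ol S),\qquad M\mapsto\ol{M(\Delta,\nabla)}.
  \]
  By \eqref{eq:matrix} and \eqref{eq:free}, it sends each generator
  $P_{ij}$ to $0$ or to $\ol S$. It sends the diagonal bimodule to
  $\ol N$. Hence $\ol N$ is a perfect $\ol S$-module.

  By \ref{i:D3} and Lemma~\ref{l:koszul}, the space $H^*(\ol N)$ is
  finite dimensional, $\inf\ol N=0$, and $H^0(\ol N)=\R u$. Put
  $m=\sup\ol N$. From \eqref{eq:free} and
  Lemma~\ref{l:koszul}\ref{i:kuenneth} we get
  $H^*(\ol S)\cong H^*(\ol N)\otimes_\R H^*(\ol N)$. Thus $\ol S$
  satisfies the hypotheses of Lemma~\ref{l:amplitude}, with
  $\sup\ol S=2m$. That lemma gives $m\ge2m$, so $m=0$ and
  $H^*(\ol N)=\R u$.

  This means that the cone $Q$ of $u\colon\Lambda\to N$ has acyclic
  reduction $\ol Q$. The cohomology of $Q$ is bounded below, so $Q$ is
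  acyclic by Lemma~\ref{l:koszul}\ref{i:bottom}. Hence \eqref{eq:unit}
  is bijective.
\end{proof}

\begin{corollary}[{cf.\ \cite[Prop.~3.43]{LS}}]\label{c:algebra}
  Let $R$ be a dg $\Lambda$-algebra such that $\inf R=0$, $H^0(R)=\R$,
  and $H^*(R)$ is finitely generated over $K$. Then $R$ is smooth if
  and only if $K\to H^*(R)$ is bijective.
\end{corollary}

\begin{proof}
  The identity of $R$ is a dual system in $\per(R)$ with $n=1$. By
  \ref{i:keller} we have $\per(R)\simeq\per(\cA)$ for any flat
  resolution $\cA\to R$, so Theorem~\ref{t:criterion} applies.
\end{proof}

\section{Smoothness of \texorpdfstring{$G$}{G}-varieties}
\label{sec:geometry}

\subsection{The enhancement}\label{sec:enhancement}

We recall the definition of $G$-smoothness from \cite[\S4.2]{LS}. Take
a universal bundle $EG\to BG$ whose base is a possibly infinite
dimensional manifold with de Rham sheaf $\Omega_{BG}$
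\cite[\S12]{BL}. The dg algebra $\Omega=\Gamma(\Omega_{BG})$ is graded
commutative and is augmented by restriction to a point. Its cohomology
$K=H_G$ is a polynomial ring on finitely many generators of positive
even degree \cite{Borel}. Representing them by closed forms gives a
quasi-isomorphism $K\to\Omega$. Either of $\Omega$ and $K$ can serve as
the base $\Lambda$ of Section~\ref{sec:dg}.

Let $c\colon X_G=EG\times_GX\to BG$ be the projection, and regard
$D^b_{G,c}(X)$ as a full subcategory of the derived category of sheaves
on $X_G$. The enhancement $\cE$ is a small model of the dg
$\Omega$-category of those h-injective dg $c^*\Omega_{BG}$-modules
whose underlying complex lies in $D^b_{G,c}(X)$. Forgetting the module
structure identifies $[\cE]$ with $D^b_{G,c}(X)$.

\begin{definition}[{\cite[Def.~4.5]{LS}}]\label{d:G-smooth}
  The variety $X$ is \textbf{$G$-smooth} if $\cE$ is smooth over
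  $\Omega$.
\end{definition}

The introduction of \cite{LS} asks instead that $\cE(E,E)$ be smooth
over $K$, for a generator $E$. Our proof covers both versions at once.

For a dg $c^*\Omega_{BG}$-module $F$, the action map
$F\otimes_\R c^*\Omega_{BG}\to F$ is a quasi-isomorphism and commutes
with multiplication by closed forms. So $K$ acts on the morphisms of
$[\cE]=D^b_{G,c}(X)$ in the usual way, by cup product with classes
pulled back along $c$. From now on we work in this $K$-linear
triangulated category.

\subsection{Standard and costandard sheaves}

For the inclusion $j$ of a locally closed $G$-subvariety we use the
functors $j^*$, $j_!$, $j_*$ between the categories $D^b_{G,c}$. They
commute with forgetting equivariance and satisfy the usual adjunctions
\cite[\S3]{BL}. Number the orbits $\cO_1,\dots,\cO_n$ by nondecreasing
dimension. Then $X_r=\cO_1\cup\dots\cup\cO_r$ is closed in $X$, and
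$\cO_r$ is open in $X_r$. With $j_r\colon\cO_r\to X$ the inclusion, let
\[
  u_r\colon\Delta_r=j_{r!}\ul\R\to j_{r*}\ul\R=\nabla_r
\]
be the morphism which restricts to the identity on $\cO_r$.

\begin{proposition}\label{p:dual}
  The morphisms $u_r$ form a dual system in $D^b_{G,c}(X)$, and the map
  \eqref{eq:unit} is the natural map $H_G\to H^*_G(\cO_r)$.
\end{proposition}

\begin{proof}
  The stabilizers are connected, so every equivariant local system on
  $\cO_r$ is constant. By truncation, $\ul\R$ generates
  $D^b_{G,c}(\cO_r)$. Let $\cT_r$ consist of the objects supported on
  $X_r$. For $F\in\cT_r$, adjunction for the open subset
  $\cO_r\subset X_r$ gives morphisms
  \[
    j_{r!}j_r^*F\to F\to j_{r*}j_r^*F
  \]
  in $\cT_r$. They are invertible on $\cO_r$, so their cones lie in
  $\cT_{r-1}$, and the same holds for $u_r$. Thus $\cT_r$ is generated
  by $\cT_{r-1}$ together with either one of $\Delta_r$ and $\nabla_r$.
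  This proves \ref{i:D1}.

  Restriction to $\cO_b$ is a $K$-linear isomorphism
  \[
    \Hom^*(\Delta_a,\nabla_b)\cong\Hom^*(j_b^*j_{a!}\ul\R,\ul\R).
  \]
  The right side is zero for $a\ne b$. For $a=b$ it is $H^*_G(\cO_a)$,
  with $u_a$ corresponding to $1$. This proves \ref{i:D2} and the last
  assertion.

  For \ref{i:D3} it only remains to see that $H^*_G(\cO)$ is finitely
  generated over $K$ for each orbit $\cO$. As $BG$ is simply connected,
  the bundle $\cO_G\to BG$ has a Serre spectral sequence of $K$-modules
  \begin{equation}\label{eq:serre}
    E_2=K\otimes_\R H^*(\cO)\ \Longrightarrow\ H^*_G(\cO).
  \end{equation}
  Here $E_2$ is finitely generated over the Noetherian ring $K$. Hence
  so is its subquotient $E_\infty$, and so is $H^*_G(\cO)$.
\end{proof}

\begin{theorem}\label{t:main}
  The variety $X$ is $G$-smooth if and only if $H_G\to H^*_G(\cO)$ is
  bijective for every orbit $\cO\subset X$.
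\end{theorem}

\begin{proof}
  Let $\cA\to\cE$ be a flat resolution over $\Lambda=\Omega$. (For the
  other version of the definition, take a flat resolution
  $\cA\to\cE(E,E)$ over $\Lambda=K$.) The Yoneda embedding and
  \ref{i:keller} give a fully faithful $K$-linear exact functor
  \[
    D^b_{G,c}(X)=[\cE]\to\per(\cE)\simeq\per(\cA)
  \]
  whose image generates. It carries the dual system of
  Proposition~\ref{p:dual} to a dual system in $\per(\cA)$. Now apply
  Theorem~\ref{t:criterion}.
\end{proof}

Applying Theorem~\ref{t:main} to $X$ and to each of its orbits proves
Theorem~\ref{t:intro-1}.

\begin{remark}
  The criterion does not involve the choice of $EG$, of the base
  $\Lambda$, of the generator or of the resolution, so $G$-smoothness
  is independent of all of them. When it holds, the triangles
  \eqref{eq:resolution} build the diagonal from the bimodules
  represented by $(\nabla_r,\Delta_r)$, each used once. For a Borel
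  subgroup acting on a flag variety there is one term for each Schubert
  cell.
\end{remark}

\subsection{Homogeneous spaces}\label{sec:homogeneous}

We use the following classical facts \cite{Hochschild,OV}. In a
connected Lie group, every compact subgroup lies in a maximal one. The
maximal compact subgroups are conjugate, and their inclusions are
homotopy equivalences. Further, $G=U\rtimes G'$ with $U$ unipotent and
$G'$ reductive, and a maximal compact subgroup of $G'$ is Zariski dense
in $G'$ and maximal compact in $G$.

\begin{proof}[Proof of Theorem~\ref{t:intro-2}]
  Theorem~\ref{t:main} gives
  \ref{i:smooth}$\,\Leftrightarrow\,$\ref{i:iso}. We saw from
  \eqref{eq:serre} that $H_H$ is finitely generated over $H_G$, so
  Corollary~\ref{c:algebra} gives
  \ref{i:iso}$\,\Leftrightarrow\,$\ref{i:algebra}.

  \ref{i:iso}$\,\Leftrightarrow\,$\ref{i:acyclic}: If $H^*(\cO)=\R$,
  then \eqref{eq:serre} has a single row and $H_G=H_H$. Otherwise let
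  $q>0$ be minimal with $H^q(\cO)\ne0$. Then \eqref{eq:serre} yields an
  exact sequence
  \[
    H^q_G\to H^q_H\to H^q(\cO)\to H^{q+1}_G\to H^{q+1}_H,
  \]
  so $H_G\to H_H$ is not bijective.

  \ref{i:acyclic}$\,\Rightarrow\,$\ref{i:compact}: Let $H_c$ be maximal
  compact in $H$, and let $G_c\supset H_c$ be maximal compact in $G$.
  By the exact homotopy sequences, $G_c/H_c\to G/H$ is a weak homotopy
  equivalence. The closed connected manifold $G_c/H_c$ is orientable
  because $H_c$ is connected, so its top cohomology is nonzero. By
  \ref{i:acyclic} it must be a point, that is, $H_c=G_c$.

  \ref{i:compact}$\,\Rightarrow\,$\ref{i:affine}: As in
  \cite[Prop.~4.11]{LS}, the facts above show that $H$ contains a
  conjugate of $G'$. Hence $G=UH$ and $\cO\cong U/V$ with $V=U\cap H$.
  The Lie algebra of $U$ is nilpotent, so there is a chain of
  subalgebras
  $\operatorname{Lie}V=\mathfrak u_0\subset\dots\subset
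  \mathfrak u_d=\operatorname{Lie}U$,
  each an ideal of codimension one in the next. Choose
  $y_i\in\mathfrak u_i\setminus\mathfrak u_{i-1}$. Then
  $\exp\mathfrak u_i=\exp(\C y_i)\ltimes\exp\mathfrak u_{i-1}$ as
  algebraic groups, and $\exp\mathfrak u_0=V$. Therefore
  \[
    \C^d\to U/V,\qquad
    (t_1,\dots,t_d)\mapsto\exp(t_dy_d)\cdots\exp(t_1y_1)V,
  \]
  is an isomorphism of varieties.

  Finally, \ref{i:affine}$\,\Rightarrow\,$\ref{i:acyclic} is clear.
\end{proof}

\begin{remark}
  Three more conditions are listed in \cite[Thm.~4.8]{LS}. Two of them
  restate \ref{i:iso} on the level of dg algebras. The third is
  smoothness of $\Gamma(\Omega_{BH})$ over $\Omega$, which is
  equivalent to \ref{i:iso} by Corollary~\ref{c:algebra}.
\end{remark}

\end{document}
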